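\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\newcommand\matC{\mathbb{C}}
\newcommand\matP{\mathbb{P}}
\newcommand\matQ{\mathbb{Q}}
\newcommand\matR{\mathbb{R}}
\newcommand\matZ{\mathbb{Z}}
\newcommand\calC{\mathcal{C}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
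\newcommand\calM{\mathcal{M}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\calX{\mathcal{X}}

\title[Constant cycle curves of bounded degree]{Constant cycle curves of bounded degree on K3 surfaces and sections of the relative Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for complex projective K3 surfaces. Either every linear system contains finitely many constant cycle curves, or the integral constant cycle curves in suitable ample linear systems have a Zariski closure of arbitrarily large dimension. The second case occurs for every K3 surface dominated by an abelian surface or by the product of an elliptic curve and a curve. In particular, the bound on the order in Huybrechts' finiteness theorem cannot be removed for ample linear systems.
\end{abstract}

\maketitle

\tableofcontents

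\section{Introduction}

A complex projective K3 surface $S$ carries a distinguished class $c_S\in\CH_0(S)$, the \textit{Beauville--Voisin class}, represented by any point on a rational curve \cite{BV}. A \textit{constant cycle curve} is a reduced curve in $S$ all of whose points have class $c_S$. These curves were introduced by Huybrechts \cite{Huybrechts} as a generalization of rational curves. By Mumford's theorem \cite{Mumford}, they do not move in families, so there are at most countably many of them.

A linear system on $S$ contains only finitely many rational curves, and it is natural to ask whether the same holds for constant cycle curves. Huybrechts attached to such a curve a positive integer, its \textit{order}. He proved that a linear system contains only finitely many constant cycle curves of bounded order \cite[Prop.~5.1]{Huybrechts}. The bound is needed for certain elliptic pencils: on the Kummer surface of a product of elliptic curves, the fibres over torsion points are constant cycle curves, and Huang \cite{Huang} computed their orders. These results leave two problems open. Does finiteness hold in \textit{ample} linear systems? And when it fails, how large can the set of constant cycle curves be?

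For a line bundle $M$ on $S$, denote by $\CC(M)\subset|M|$ the Zariski closure of the set of integral constant cycle curves. By an \textit{ample open cone} we mean a non-empty open cone in $\Pic(S)_\matR$ contained in the ample cone. Our first result applies to every K3 surface.

\begin{theorem*}[= Theorem \ref{ThmDichotomy}]
Exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every linear system on $S$ contains only finitely many constant cycle curves.
\item For every integer $n$ and every ample open cone $\calK$, there is a line bundle $M\in\calK$ with $\dim\CC(M)\geq n$.
\end{enumerate}
\end{theorem*}

Our second result shows that the first problem has a negative answer, and that no bound exists in the second one, even on a fixed surface.

\begin{theorem*}[= Theorem \ref{ThmExamples}]
Case (ii) holds if $S$ is rationally dominated by an abelian surface, or by the product of an elliptic curve and a curve. This includes all Kummer surfaces, all K3 surfaces of Picard number at least $19$, and all K3 surfaces with an isotrivial genus one fibration.
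\end{theorem*}

\begin{remark}
These surfaces are dense in every moduli space of polarized K3 surfaces, and some of them have Picard number $2$. We do not decide which case holds for a very general polarized K3 surface, see \S\ref{SectionQuestions}.
\end{remark}

On the dominating surface one can translate curves by torsion points. This is an easy source of constant cycle curves, but the resulting families have dimension at most $2$. Sums of such curves depend on more parameters, but they are reducible. The main point is therefore to replace a reducible curve by an integral one, without losing parameters and without creating new classes in $\CH_0(S)$. For a curve $C\subset S$, write $\langle C\rangle\subset \CH_0(S)$ for the subgroup generated by the classes $[p]-c_S$, $p\in C$.

\begin{theorem*}[= Theorem \ref{ThmMerging}]
Let $A$ be an irreducible locally closed subvariety of positive dimension of a linear system on $S$, parametrizing reduced curves $C_b$. Let $\calK$ be an ample open cone. There exist a line bundle $M\in\calK$, a smooth irreducible variety $W$ and morphisms
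$$A\xleftarrow{\ \beta\ }W\longrightarrow|M|,\qquad w\mapsto D_w,$$
such that $\beta$ is \'etale, $W\to|M|$ is unramified, every $D_w$ is integral, and $\langle D_w\rangle\subset\langle C_{\beta(w)}\rangle$.
\end{theorem*}

The construction takes place in the relative Jacobian of an auxiliary linear system $|L|$, that is, in the smooth part of a Beauville--Mukai system. For a smooth curve $\Gamma\in|L|$, let $\iota\colon\Gamma\to\Pic^0(\Gamma)$ be the Abel--Jacobi map normalized by $L$. The curve $D_w$ is swept out by points $x\in\Gamma$ satisfying
$$\iota(x)=N\big(\iota(p_1)+\dots+\iota(p_a)\big),\qquad p_j\in\Gamma\cap C_b,$$
where $\Gamma$ varies, $a=\dim A$, and $N$ is large. The symplectic form of $S$ recovers the motion of $C_b$ from that of $D_w$. A height estimate shows that the ray spanned by $D_w$ tends to the ray spanned by $L$.

Linear equivalences on moving curves were used by Voisin to construct constant cycle curves \cite{VoisinCycles} (see also the appendix to \cite{Huybrechts}). Torsion multisections of Lagrangian fibrations were used by Lin \cite{Lin} to construct constant cycle subvarieties. Torsion points of sections of such fibrations were studied in \cite{VoisinTorsion}. Our height estimate adapts arguments of Silverman and Tate \cite{Silverman} and of Dimitrov, Gao and Habegger \cite{DGH}.

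\subsection*{Structure of the paper}

In \S\ref{SectionJacobian}, we recall the facts we need on zero-cycles and Betti maps, and we prove the height estimate. The general construction is carried out in \S\ref{SectionMerging}. In \S\ref{SectionTranslations}, we consider K3 surfaces dominated by a surface with translations. The first two theorems are proved in \S\ref{SectionProofs}, and \S\ref{SectionQuestions} lists what remains open.

\section{Zero-cycles and sections of the relative Jacobian}\label{SectionJacobian}

\subsection{General results}

Throughout, $S$ is a complex projective K3 surface and $\sigma$ is a non-zero holomorphic $2$-form on it. We use the following classical results.

\begin{theorem}\label{ThmClassical}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{(Roitman \cite{Roitman})} The group $\CH_0(S)$ is torsion-free.
\item \textup{(Beauville--Voisin \cite{BV})} The product of two divisor classes is a multiple of $c_S$.
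\item \textup{(Mumford \cite{Mumford})} Let $f_j\colon Z\to S$ be finitely many morphisms from a smooth variety, and let $n_j\in\matZ$. If $\sum n_j[f_j(z)]\in\CH_0(S)$ does not depend on $z\in Z$, then $\sum n_jf_j^*\sigma=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{RmkOpen}
Let $D\subset S$ be an integral curve and $D^\circ\subset D$ a dense open subset. Then $\langle D\rangle$ is generated by the classes $[p]-c_S$ with $p\in D^\circ$. Indeed, every point of the normalization is linearly equivalent to a divisor of degree $1$ supported over $D^\circ$.
\end{remark}

\subsection{Torsion points of sections}\label{SectionTorsion}

Let $H$ be a very ample line bundle on $S$ and let $L=mH$ with $m\geq2$. Set $d=L^2=2g-2$ and $P=|L|\simeq\matP^g$. Let $U\subset P$ be the locus of smooth curves, $\calC\to U$ the universal curve and $J=\Pic^0(\calC/U)$. Define
$$\iota\colon\calC\to J,\qquad(\Gamma,x)\mapsto\calO_\Gamma(dx)\otimes L^{-1}.$$
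We write $\iota(x)$ when $\Gamma$ is understood. On each fibre, $\iota$ is a translate of $d$ times an Abel--Jacobi embedding. By Theorem \ref{ThmClassical}(b), the pushforward of $\iota(x)$ to $\CH_0(S)$ is
\begin{equation}\label{EqPush}
d\,([x]-c_S).
\end{equation}

Let $X\to U$ be \'etale with $X$ irreducible, and let $\varphi\colon X\to J$ be a morphism over $U$. Locally on $X$, write a logarithm of $\varphi$ in a basis of the period lattice. The real coefficients define the \textit{Betti map} of $\varphi$, a locally defined real analytic map to $\matR^{2g}$. Its value at $t$ is rational if and only if $\varphi(t)$ is torsion.

\begin{theorem}[Andr\'e--Corvaja--Zannier {\cite[\S2.3]{ACZ}}, see also \cite{Gao}]\label{ThmACZ}
Consider a principally polarized abelian scheme of relative dimension $g$ over a smooth irreducible complex variety. Assume that its geometric generic fibre has endomorphism ring $\matZ$, and that its moduli map has image of dimension at least $g$. Then the Betti map of any non-torsion section has generic rank $2g$.
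\end{theorem}

\begin{corollary}\label{CorBetti}
If $\varphi$ is not torsion, then every dense Zariski open subset of $X$ contains a point $t_0$ such that $\varphi(t_0)$ is torsion and the Betti map is a local diffeomorphism at $t_0$.
\end{corollary}

\begin{proof}
Since $H^1(S,\matQ)=0$, the first cohomology of a curve $\Gamma\in U$ is generated by vanishing cycles. The monodromy group is thus Zariski dense in the symplectic group \cite[Thm.~4.4.1]{Deligne}, and the geometric generic fibre of $J$ has endomorphism ring $\matZ$. Dutta and Huybrechts \cite{DH} proved that the moduli map $U\to\calM_g$ is generically finite whenever $L=mH$ with $H$ ample and base point free and $m\geq2$. Together with the Torelli theorem, this shows that Theorem \ref{ThmACZ} applies over $X$.

As $X$ has real dimension $2g$, the Betti map is a local diffeomorphism on a non-empty open set for the classical topology. The points with rational image are dense in this set.
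\end{proof}

We also need the \textit{Betti form} $\omega_B$ on $J$, see \cite[\S2]{DGH}. It is a semipositive $(1,1)$-form satisfying $[r]^*\omega_B=r^2\omega_B$. The form $(\varphi^*\omega_B)^g$ is non-zero wherever the Betti map is a local diffeomorphism.

\subsection{A height estimate}

\begin{proposition}\label{PropHeight}
Assume that $\varphi\colon X\to J$ is not torsion, and let $\calK\subset\Pic(S)_\matR$ be an open cone containing $L$. There exist a dense Zariski open subset $X^\circ\subset X$ and an integer $N_1$ with the following property. Let $C$ be a smooth projective curve and let $(t,x)\colon C\dashrightarrow X^\circ\times_U\calC$ be a non-constant rational map such that
$$\iota(x)=N\varphi(t)\quad\text{for some }N\geq N_1.$$
Then the induced morphism $x\colon C\to S$ satisfies $x_*[C]\in\calK$.
\end{proposition}

\begin{proof}
A \textit{test curve} is a smooth projective curve $C$ with a rational map to $X^\circ$. We denote by $h=h(C)$ the degree of the pullback of $\calO_P(1)$ to $C$. We start with $X^\circ=X$ and shrink it finitely many times. All constants are independent of the test curve and of $N$.

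\textbf{First step:} Let $\calX\to P$ be a surjective morphism from a smooth projective variety, and let $\calM$ be a line bundle on $\calX$ which is trivial on the generic fibre. After shrinking $X^\circ$, we have
\begin{equation}\label{EqVertical}
\deg f^*\calM=O(h)
\end{equation}
for every test curve and every lift $f\colon C\to\calX$ of $C\to P$, uniformly in $f$.

Indeed, $\calM=\calO(V)$ for a divisor $V$ whose support does not dominate $P$. Choose an effective divisor $\Delta$ on $P$ whose pullback $\Delta_\calX$ is such that both $\Delta_\calX\pm V$ are effective. Once $X^\circ$ avoids $\Delta$, we get $|\deg f^*\calM|\leq h\deg\Delta$.

\textbf{Second step:} Let $\overline J\to P$ be a smooth projective compactification of $J\to U$ to which $[-1]$ extends. Fix an ample line bundle $\Theta$ on $\overline J$ with $[-1]^*\Theta\simeq\Theta$. Let $\calL$ be either $\Theta$, in which case we set $e=2$, or a line bundle on $\overline J$ which is algebraically trivial on the fibres over $U$, in which case we set $e=1$.

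A point $s$ of $J$ over the function field of a test curve extends to a morphism $s\colon C\to\overline J$. The function $s\mapsto\deg s^*\calL$ is a Weil height. The associated N\'eron--Tate height
$$\widehat h_\calL(s)=\lim_{r\to\infty}2^{-er}\deg\,(2^rs)^*\calL$$
satisfies $\widehat h_\calL(ks)=k^e\,\widehat h_\calL(s)$ for all $k\geq1$. Apply (\ref{EqVertical}) to $[2]^*\calL\otimes\calL^{-2^e}$, on a resolution of $[2]$ which is an isomorphism over $U$. Summing a geometric series, we obtain
\begin{equation}\label{EqTate}
\widehat h_\calL(s)=\deg s^*\calL+O(h),
\end{equation}
uniformly in $s$.

Let $\overline X$ be a smooth projective compactification of $X$ on which $\varphi$ extends to a morphism to $\overline J$. The pullback $\ell$ of $\calO_P(1)$ to $\overline X$ is big, so both classes $k\ell\pm\varphi^*\calL$ are effective for some $k$. Removing the corresponding divisors from $X^\circ$ gives
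\begin{equation}\label{EqUpper}
\widehat h_\calL(\varphi)=O(h).
\end{equation}

\textbf{Third step:} We show that, after shrinking $X^\circ$, there is a constant $c>0$ such that
\begin{equation}\label{EqLower}
\widehat h_\Theta(\varphi)\geq c\,h.
\end{equation}
We follow the method of \cite{DGH}. For $r\geq1$, let $X_r$ be a smooth projective compactification of $X$ on which $r\varphi$ extends to a morphism to $\overline J$. Let $\Theta_r$ and $\ell$ be the pullbacks of $\Theta$ and $\calO_P(1)$ to $X_r$. Both are semiample. The positive constants $c_i$ below do not depend on $r$.

Fix a relatively compact open set $\Omega\subset X$ on which the Betti map is a local diffeomorphism. Over $\Omega$, a K\"ahler form in the class $c_1(\Theta)$ dominates a positive multiple of $\omega_B$. Since $(r\varphi)^*\omega_B=r^2\varphi^*\omega_B$, integration over $\Omega$ gives
$$\Theta_r^g\geq c_1r^{2g}.$$

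By (\ref{EqTate}) and (\ref{EqUpper}), the degree of $\Theta_r$ on a test curve is at most $c_2r^2h$. Consider a general complete intersection curve cut out by base point free multiples of $\ell$ and $\Theta_r$. All its components meet $X^\circ$, so
$$\ell^i\,\Theta_r^{g-i}\leq c_2r^2\,\ell^{i+1}\Theta_r^{g-i-1}\qquad(0\leq i<g).$$
As $\ell^g$ is the degree of $X\to U$, it follows that $\ell\,\Theta_r^{g-1}\leq c_3r^{2g-2}$.

Siu's criterion \cite[Thm.~2.2.15]{Lazarsfeld} says that a difference $F_1-F_2$ of nef $\matQ$-divisors on a projective variety of dimension $g$ is big if $F_1^g>gF_1^{g-1}F_2$. Hence $\Theta_r-c_4r^2\ell$ is big for some rational $c_4>0$. On test curves not contained in a certain divisor, which depends on $r$, we therefore have
$$r^2\,\widehat h_\Theta(\varphi)=\widehat h_\Theta(r\varphi)\geq(c_4r^2-c_5)\,h$$
by (\ref{EqTate}). We fix $r$ with $c_4r^2>c_5$ and remove that divisor from $X^\circ$. This proves (\ref{EqLower}).

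\textbf{Fourth step:} Let $\eta$ be the generic point of $P$, and let $B_1,\dots,B_k\in\Pic(S)$ be a basis of $L^\perp\subset\Pic(S)_\matQ$. The map $\iota^*\colon\Pic^0(J_\eta)\to\Pic^0(\calC_\eta)$ is an isogeny. After replacing the $B_i$ by multiples, there are thus line bundles $\calP_i$ on $\overline J$, algebraically trivial on the fibres over $U$, such that $\iota^*\calP_i\simeq B_i$ on $\calC_\eta$.

The universal curve over $P$ is a projective bundle over $S$, so $\Pic(S)\to\Pic(\calC_\eta)$ is surjective. Hence $\iota^*\Theta$ agrees on $\calC_\eta$ with a line bundle on $S$, whose class we write as $\lambda L+\sum\lambda_iB_i$. Comparing degrees gives $\lambda>0$.

Now let $C$ be as in the statement. The map $t$ is non-constant because $\iota$ is finite, so $h>0$. Apply (\ref{EqVertical}) on a smooth compactification of $\calC$ which maps to $S$ and to $\overline J$. Together with (\ref{EqTate}), (\ref{EqUpper}) and (\ref{EqLower}), this gives
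\begin{align*}
B_i\cdot x_*[C]&=N\,\widehat h_{\calP_i}(\varphi)+O(h)=O(Nh),\\
\lambda\,L\cdot x_*[C]&=N^2\,\widehat h_\Theta(\varphi)+O(Nh)\geq cN^2h+O(Nh).
\end{align*}
For large $N$, we conclude that $L\cdot x_*[C]>0$ and that $(B_i\cdot x_*[C])/(L\cdot x_*[C])=O(1/N)$. Therefore $x_*[C]\in\calK$ as soon as $N$ is large enough.
\end{proof}

\section{From reduced curves to integral curves}\label{SectionMerging}

\begin{theorem}\label{ThmMerging}
Let $A\subset|M_0|$ be an irreducible locally closed subvariety of dimension $a\geq1$ of a linear system on $S$, parametrizing reduced curves $C_b$. Let $\calK$ be an ample open cone. There exist a line bundle $M\in\calK$, a smooth irreducible variety $W$, an \'etale morphism $\beta\colon W\to A$ and a morphism $W\to|M|$, $w\mapsto D_w$, such that
\begin{enumerate}[label=(\roman*)]
\item every curve $D_w$ is integral,
\item $\langle D_w\rangle\subset\langle C_{\beta(w)}\rangle$ for every $w\in W$,
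\item the morphism $W\to|M|$ is unramified.
\end{enumerate}
\end{theorem}

The proof occupies this section. We may assume that $A$ is smooth. Choose a very ample line bundle $H\in\calK$, set $L=mH$ with $m\geq3a$, and keep the notation of \S\ref{SectionTorsion}.

\subsection{The incidence variety}

For $b\in A$, the tangent space $T_bA$ is a subspace of $H^0(C_b,M_0|_{C_b})$. Since $C_b$ is reduced, a non-zero section does not vanish identically on its smooth locus. We can therefore find distinct smooth points $p_1,\dots,p_a$ of $C_b$ such that the map
\begin{equation}\label{EqEval}
T_bA\longrightarrow\bigoplus_{j=1}^aN_{C_b/S,\,p_j},\qquad v\mapsto(v(p_1),\dots,v(p_a)),
\end{equation}
given by the normal displacements of the curve, is bijective. Let $I\subset A\times S^a$ be the set of all tuples $(b,p_1,\dots,p_a)$ with these properties. It is smooth over $A$, and its fibre over $b$ is open in the $a$-th power of the smooth locus of $C_b$.

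Consider the pairs in $U\times I$ such that $\Gamma$ passes through every $p_j$ and is transverse to $C_b$ there. Sections of $L$ separate subschemes of length at most $m+1$. By Bertini's theorem, these pairs thus form a dense open subset of a $\matP^{g-a}$-bundle over $I$. Let $T$ be a connected component of this open set. We write $\Gamma_t$, $\beta(t)$ and $p_j(t)$ for the coordinates of $t\in T$, and $T_b=\beta^{-1}(b)$. By transversality, the projection $T\to U\times A$ is \'etale. Define
$$\varphi=\sum_{j=1}^a\iota(p_j)\colon T\to J,\qquad\omega=\sum_{j=1}^ap_j^*\sigma\in H^0(T,\Omega^2_T).$$

\begin{lemma}\label{LemmaPairing}
Let $v\in T_bA$. For $t\in T_b$, choose a lift $\widetilde v\in T_tT$ of $v$. The restriction of $\omega(\widetilde v,-)$ to the tangent space of $T_b$ does not depend on the lift. It defines a holomorphic $1$-form $\alpha_v$ on $T_b$, linear in $v$, which vanishes nowhere if $v\neq0$.
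\end{lemma}

\begin{proof}
Let $\xi$ be tangent to $T_b$ at $t$. Then $p_{j*}\xi$ is tangent to $C_b$, while the class of $p_{j*}\widetilde v$ in the normal line of $C_b$ is $v(p_j)$. The form $\sigma$ induces a perfect pairing between the normal and tangent lines, and
$$\omega(\widetilde v,\xi)=\sum_j\sigma\big(v(p_j),\,p_{j*}\xi\big).$$
This proves the independence of the lift. Since $T\to I$ is smooth, the vectors $p_{j*}\xi\in T_{p_j}C_b$ can be prescribed arbitrarily. The last claim now follows from the injectivity of (\ref{EqEval}).
\end{proof}

\begin{lemma}\label{LemmaNonTorsion}
The section $\varphi$ is not torsion on $T$.
\end{lemma}

\begin{proof}
Otherwise, a non-zero multiple of $\sum_j([p_j(t)]-c_S)$ would vanish for all $t$, by (\ref{EqPush}). Theorem \ref{ThmClassical}(c) would give $\omega=0$, contradicting Lemma \ref{LemmaPairing}.
\end{proof}

For $N\geq1$, consider the reduced closed subscheme
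$$Z_N=\{(t,x)\in T\times_U\calC\ |\ \iota(x)=N\varphi(t)\}.$$
By (\ref{EqPush}) and Theorem \ref{ThmClassical}(a), every point of $Z_N$ satisfies
\begin{equation}\label{EqChow}
[x]-c_S=N\sum_j\big([p_j(t)]-c_S\big)\quad\text{in }\CH_0(S).
\end{equation}
Hence, on the smooth locus of $Z_N$, Theorem \ref{ThmClassical}(c) gives
\begin{equation}\label{EqForms}
x^*\sigma=N\,t^*\omega.
\end{equation}

\subsection{Generality assumptions}\label{SectionGenerality}

Call an irreducible component $Z$ of $Z_N$ \textit{good} if it has dimension $a+1$, it dominates $A$, and $(\beta,x)\colon Z\to A\times S$ is generically finite onto its image.

Let $Z$ be good. Choose a smooth variety $\overline Z$, projective over $A\times S$, which contains the smooth locus $Z^{\mathrm{sm}}$ as a dense open subset. Let $\overline Z\to\overline W\to A$ be the Stein factorization. There is a dense open subset $A_Z\subset A$ whose preimage $W\subset\overline W$ has the following properties.
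\begin{enumerate}[label=(\alph*)]
\item The morphism $W\to A_Z$ is \'etale, and $\overline Z$ is smooth over $W$.
\item For $w\in W$, the fibre $\overline Z_w$ is a smooth connected projective curve which meets $Z^{\mathrm{sm}}$ and is not contracted by $x$.
\item The integral curves $D_w=x(\overline Z_w)$ form a flat family. Since $\Pic(S)$ is discrete, they define a morphism $W\to|M|$ for some line bundle $M$.
\item The morphism $W\to|M|$ has constant rank.
\end{enumerate}
Each property holds over a dense open subset of $\overline W$, and $\overline W\to A$ is finite, so $A_Z$ exists. By (\ref{EqChow}) and Remark \ref{RmkOpen}, the family $(D_w)$ satisfies (i) and (ii) of Theorem \ref{ThmMerging}. It remains to find a good component for which $W\to|M|$ is unramified and $M\in\calK$.

As $N$ varies, there are at most countably many good components. By Lemma \ref{LemmaNonTorsion}, we can choose $t_1\in T$ such that $\varphi(t_1)$ is not torsion and such that $b_0=\beta(t_1)$ lies in $A_Z$ for every good component $Z$ of every $Z_N$.

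Let $X$ be the connected component of $T_{b_0}$ through $t_1$. It is \'etale over $U$, and $\varphi|_X$ is not torsion. Let $X^\circ$ and $N_1$ be given by Proposition \ref{PropHeight}. Finally, choose $t_0\in X^\circ$ as in Corollary \ref{CorBetti}, and let $N_0$ be the order of $\varphi(t_0)$.

\subsection{Proof of Theorem \ref{ThmMerging}}\leavevmode

\textbf{First step:} We construct a good component of $Z_N$ for $N=kN_0$ and $k$ large.

Trivialize the relative Lie algebra of $J$ near $\Gamma_{t_0}$. On a classical neighbourhood of $t_0$ in $T$, we can write
$$N_0\varphi=\exp(u),$$
where $u$ is holomorphic with values in $\matC^g$ and $u(t_0)=0$. The coordinates of $u|_X$ in a basis of the period lattice are $N_0$ times the Betti map, minus its value at $t_0$. As they vanish at $t_0$, the variation of the lattice does not contribute to the differential of $u|_X$ there. This differential is therefore invertible, and $(u,b)$, with $b=\beta(t)$, are local coordinates on $T$ at $t_0$.

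Choose $x_0\in\Gamma_{t_0}$ and a local coordinate $z$ along the fibres of $\calC\to U$ at $x_0$. Then $(z,u,b)$ are local coordinates on $T\times_U\calC$. Write $\iota(x)=\exp F(z,u,b)$ with $F$ holomorphic. The locus
$$ku=F(z,u,b)$$
is contained in $Z_N$. It is open in $Z_N$ because $\exp$ is a local isomorphism.

Apply the implicit function theorem to the equation $u=\varepsilon F(z,u,b)$ at $\varepsilon=0$. For small $\varepsilon$, and for $(z,b)$ in a fixed polydisc around $(0,b_0)$, its solution is
$$u=\varepsilon\,\psi(\varepsilon,z,b),\qquad\text{with }\psi\text{ holomorphic and }\psi(0,z,b)=F(z,0,b).$$
Taking $\varepsilon=1/k$, we obtain a connected complex manifold $\Pi_k$ with coordinates $(z,b)$, which is open in $Z_N$. For $\varepsilon=0$, the map $z\mapsto x$ is a local parametrization of a smooth curve of $|L|$. After shrinking the polydisc, it is thus still an immersion for $k$ large. Hence the irreducible component $Z$ of $Z_N$ containing $\Pi_k$ is good, and $\Pi_k\subset Z^{\mathrm{sm}}$.

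Since $b_0\in A_Z$, the disc $\Pi_k\cap\{b=b_0\}$ lies in a fibre $\overline Z_w$ with $w\in W$. Near $b_0$, the map $\Pi_k\to\overline W$ factors through the local section of $W\to A_Z$ passing through $w$. We identify $T_wW$ with $T_{b_0}A$.

\textbf{Second step:} We prove that $W\to|M|$ is unramified for $k$ large.

For $v\in T_{b_0}A$, let $\partial_v$ be the corresponding tangent vector of $\Pi_k$ at $(z,b_0)$, taken with $z$ fixed. Set
$$f_{k,v}(z)=(x^*\sigma)(\partial_v,\partial_z).$$
On $X$, write $\alpha_v=\sum_{i=1}^g\alpha_{v,i}(u)\,du_i$. By (\ref{EqForms}) and the equality $N\varepsilon=N_0$, we have
$$f_{k,v}(z)=N_0\sum_{i=1}^g\alpha_{v,i}\big(\varepsilon\psi(\varepsilon,z,b_0)\big)\,\frac{\partial\psi_i}{\partial z}(\varepsilon,z,b_0).$$
As $k\to\infty$, these functions converge to
$$f_{\infty,v}(z)=N_0\sum_{i=1}^g\alpha_{v,i}(0)\,\frac{\partial F_i}{\partial z}(z,0,b_0).$$
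The forms $\frac{\partial F_i}{\partial z}(z,0,b_0)\,dz$ are the local expressions of a basis of holomorphic $1$-forms on $\Gamma_{t_0}$. They are therefore linearly independent on any disc. By Lemma \ref{LemmaPairing}, the linear map $v\mapsto f_{\infty,v}$ is injective. As $T_{b_0}A$ has finite dimension, injectivity is detected by evaluation at finitely many values of $z$. Thus $v\mapsto f_{k,v}$ is injective for $k$ large.

Suppose now that $v\in T_wW$ lies in the kernel of the differential of $W\to|M|$. By the constant rank property, $v$ is tangent to a holomorphic arc in $W$ along which the curve $D_w$ does not change. Then $x$ maps the part of $\Pi_k$ lying over this arc into a single curve of $S$. The form $x^*\sigma$ vanishes there, so $f_{k,v}=0$ and $v=0$. The differential of $W\to|M|$ is thus injective at $w$, hence everywhere.

\textbf{Third step:} For $k$ large, we have $N\geq N_1$, and the disc $\Pi_k\cap\{b=b_0\}$ lies over $X^\circ$. The irreducible curve $\overline Z_w$ contains this disc. It therefore admits a non-constant rational map to $X^\circ\times_U\calC$ satisfying $\iota(x)=N\varphi(t)$. By Proposition \ref{PropHeight}, the class $x_*[\overline Z_w]$ lies in $\calK$. This class is a positive multiple of $M$, so $M\in\calK$. \qed

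\section{K3 surfaces dominated by a surface with translations}\label{SectionTranslations}

In this section, $Y$ is a surface and $G$ is an abelian variety acting on it by translations, in one of the following two ways:
\begin{enumerate}[label=(\alph*)]
\item $Y=G$ is an abelian surface,
\item $Y=G\times F$, where $G$ is an elliptic curve and $F$ is a smooth projective curve.
\end{enumerate}
We assume that there is a dominant rational map $q\colon Y\dashrightarrow S$.

\begin{example}\label{ExSurfaces}
Such a map exists in the following cases.
\begin{enumerate}
\item Kummer surfaces, by definition.
\item K3 surfaces of Picard number $19$ or $20$. They admit a Shioda--Inose structure \cite[Cor.~6.4]{Morrison}, and a K3 surface with such a structure is rationally dominated by a Kummer surface \cite{Ma}.
\item K3 surfaces with an isotrivial genus one fibration, since the fibration becomes birationally trivial after a finite base change. The surfaces $y^2=x^3+f(t)$, with $f$ general of degree $12$, form a $9$-dimensional family of this kind. Its very general member has Picard number $2$ \cite{AS}.
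\end{enumerate}
\end{example}

\begin{proposition}\label{PropTranslates}
Some linear system on $S$ contains infinitely many integral constant cycle curves.
\end{proposition}

\begin{proof}
Let $Y^\circ\subset Y$ be a dense open subset on which $q$ is defined and \'etale. For an integral curve $R\subset Y$ meeting $Y^\circ$, denote by $q(R)$ the closure of the image of $R\cap Y^\circ$. Fix a very ample line bundle $H$ on $S$, and let $\Lambda$ be the linear system without fixed components induced by $|H|$ on $Y$. Counting intersection points with a general member gives
\begin{equation}\label{EqDegree}
H\cdot q(R)\leq\Lambda\cdot R.
\end{equation}
There are no $G$-stable curves in case (a), and in case (b) the integral ones are the fibres over $F$. By (\ref{EqDegree}), their images in $S$ have bounded degree.

The surface $S$ contains infinitely many rational curves \cite{CGL}. Only finitely many of them have degree below a given bound, because $S$ is not uniruled. Hence there is an integral curve $R\subset Y$ which meets $Y^\circ$, is not $G$-stable, and has rational image $q(R)$.

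The stabilizer of $R$ is a proper closed subgroup of $G$. The translates $R+\tau$ by torsion points $\tau\in G$ thus form an infinite set of curves, and all but finitely many of them meet $Y^\circ$. As $q$ is quasi-finite on $Y^\circ$, we obtain infinitely many curves $q(R+\tau)$. By (\ref{EqDegree}) they have bounded degree, so they lie in finitely many linear systems.

It remains to check that they are constant cycle curves. The ideal of cycles of degree zero in $\CH_0(G)_\matQ$ is nilpotent for the Pontryagin product \cite{Bloch}. The class $[\tau]$ is therefore a unipotent element of finite order in a $\matQ$-algebra, so $[\tau]=[0]$. Pushing forward by an orbit map and by $q$, and using Theorem \ref{ThmClassical}(a), we get $[q(y+\tau)]=[q(y)]$ whenever $y$ and $y+\tau$ lie in $Y^\circ$. For $y\in R$, this class is $c_S$. We conclude by Remark \ref{RmkOpen}.
\end{proof}

\section{Proof of the main theorems}\label{SectionProofs}

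\begin{theorem}\label{ThmDichotomy}
For every complex projective K3 surface $S$, exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every linear system on $S$ contains only finitely many constant cycle curves.
\item For every integer $n$ and every ample open cone $\calK$, there is a line bundle $M\in\calK$ with $\dim\CC(M)\geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two cases exclude each other. Assume that (i) fails, and fix $n\geq1$ and $\calK$. The irreducible components of the members of a linear system lie in finitely many linear systems. Hence some $\CC(M_1)$ has an irreducible component $V$ of positive dimension. Integral constant cycle curves are Zariski dense in $V$.

The addition map $V^n\to|nM_1|$ is finite, so its image is irreducible of dimension at least $n$. A general member of the image is a sum of $n$ distinct integral curves, hence reduced. Let $A$ be a dense open subset of the image consisting of reduced curves. The set $A'\subset A$ of constant cycle curves is Zariski dense.

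Apply Theorem \ref{ThmMerging} to $A$ and $\calK$. As $\beta\colon W\to A$ is \'etale, it is open, so $\beta^{-1}(A')$ is Zariski dense in $W$. For $w\in\beta^{-1}(A')$, we have $\langle D_w\rangle\subset\langle C_{\beta(w)}\rangle=0$. Thus $D_w$ is an integral constant cycle curve. It follows that $\CC(M)$ contains the image of $W\to|M|$, which has dimension $\dim A\geq n$.
\end{proof}

\begin{theorem}\label{ThmExamples}
Assume that $S$ is rationally dominated by an abelian surface, or by the product of an elliptic curve and a curve. Then case (ii) of Theorem \ref{ThmDichotomy} holds. In particular, it holds for the surfaces of Example \ref{ExSurfaces}.
\end{theorem}

\begin{proof}
Case (i) is excluded by Proposition \ref{PropTranslates}.
\end{proof}

\begin{corollary}\label{CorOrder}
Let $S$ be as in Theorem \ref{ThmExamples}. Every ample open cone contains a line bundle $M$ such that the integral constant cycle curves in $|M|$ have unbounded order.
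\end{corollary}

\begin{proof}
Take $M$ with $\dim\CC(M)\geq1$ and apply \cite[Prop.~5.1]{Huybrechts}.
\end{proof}

\begin{corollary}\label{CorRankOne}
Assume that $\Pic(S)=\matZ H$ with $H$ ample. Every $|mH|$ contains only finitely many constant cycle curves if and only if $\dim\CC(mH)$ is bounded independently of $m$.
\end{corollary}

\begin{proof}
This is Theorem \ref{ThmDichotomy} with $\calK=\matR_{>0}H$.
\end{proof}

\section{Questions and related works}\label{SectionQuestions}

\subsection{About Theorem \ref{ThmDichotomy}}

We have not proved that case (i) holds for any K3 surface. The most interesting candidate is the following.

\begin{question}
Does case (i) hold for a very general polarized K3 surface?
\end{question}

By Corollary \ref{CorRankOne}, any bound on $\dim\CC(mH)$ independent of $m$ would give a positive answer. Theorem \ref{ThmExamples} shows that such a bound cannot follow from an argument valid for all K3 surfaces. Domination of K3 surfaces by products of curves, on which some of our examples rely, is discussed by Chen and Gounelas in \cite{CG}.

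\subsection{About Theorem \ref{ThmMerging}}

Proposition \ref{PropHeight} only places the class $M$ near a prescribed ray. Moreover, the construction gives no control over the singularities of the curves $D_w$.

\begin{question}
In case (ii), does every ample line bundle have a multiple $M$ with $\dim\CC(M)>0$? Can an ample linear system contain infinitely many smooth constant cycle curves?
\end{question}

\end{document}
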